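\documentclass[reqno,10pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\LL{\mathcal L}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Reeb flows, zeta functions and topological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeta function of a Reeb flow counts closed trajectories with signs,
according to their length. In general it is only a formal series, since the
number of closed trajectories can grow arbitrarily fast. We prove that for
every smooth contact form on a closed manifold the signed count grows, in the
mean, at an exponential rate not exceeding the topological entropy $h$.
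Consequently every Reeb flow, and in particular every geodesic flow, has a zeta
function which is holomorphic and without zeros on $\Re z>h$, and which depends
continuously on the contact form. No hyperbolicity, genericity or
non-degeneracy is assumed. The results hold for all geodesible vector fields,
and they fail for general ones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

Let $X$ be a smooth vector field without zeros on a closed manifold $M$. If
its closed trajectories $\sigma$ are non-degenerate one can form the zeta
function
\begin{equation}\label{E:formal}
\zeta(z)=\exp\sum_\sigma\frac{\epsilon(\sigma)}{m(\sigma)}e^{-z|\sigma|},
\end{equation}
where $|\sigma|$, $m(\sigma)$ and $\epsilon(\sigma)$ denote length,
multiplicity and Lefschetz sign, see \cite{F87}. For Anosov flows this is
Ruelle's zeta function, up to orientation conventions. For Reeb flows it has
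been studied by Hutchings \cite{H24} as an element of a Novikov ring.

The problem whether zeta functions of flows converge goes back to Artin--Mazur
\cite{AM65} and Smale \cite{S67}. The usual approach is to bound the number of
closed trajectories. This works for expansive flows \cite{BW72}, and, by a
recent result, after a suitable perturbation of the vector field \cite{AMV}. It
cannot work in general, because the number of periodic orbits may grow faster
than any prescribed function \cite{K00}, even in conservative dynamics
\cite{A17}. What remains is the question whether the signs in \eqref{E:formal}
produce enough cancellation for $\zeta$ to exist as a function.

We answer this question. For Reeb vector fields, and more generally for
geodesible ones, the cancellation always takes place, and it brings the growth
rate down to the topological entropy, see Theorem~\ref{T:growth}. This gives a
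zeta function on the half plane familiar from the hyperbolic theory, see
Theorem~\ref{T:zeta}. For arbitrary vector fields the answer is negative, see
Theorem~\ref{T:sharp}. We make no claim about analytic continuation beyond this
half plane.

The following subsections give the definitions and precise statements.
Sections~\ref{S:almost} to \ref{S:final} and an appendix contain the proofs.

\subsection{Counting functions}\label{SS:count}

Throughout, smooth means $C^\infty$, the manifold $M$ is closed and connected
of dimension $n\geq2$, and vector fields have no zeros. We write $\Psi_t$ for
the flow of $X$, and $h=h(X)$ for the topological entropy of $\Psi_1$.

A \emph{closed trajectory} $\sigma$ is a periodic orbit together with a
positive period $|\sigma|$, called its \emph{length}. Its \emph{multiplicity}
$m(\sigma)$ is the ratio of $|\sigma|$ to the least period. It is
\emph{non-degenerate} if the linearized return map $A$ after time $|\sigma|$
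does not have the eigenvalue $1$, and then
$\epsilon(\sigma):=\sign\det(\id-A)$. The set $S=S(X)$ of all lengths is closed
in $\R$.

For positive $t\notin S$ and a free homotopy class $\gamma\in[S^1,M]$, let
$N_\gamma(t)\in\mathbb Q$ be the Fuller index \cite{F67} of the set of closed
trajectories in $\gamma$ of length less than $t$. We need only two of its
properties. First, $N_\gamma(t)$ is unchanged by small perturbations of $t$ and
$C^1$--small perturbations of $X$. Second, if all closed trajectories are
non-degenerate, then
\begin{equation}\label{E:fuller}
N_\gamma(t)=\sum_{\sigma\in\gamma,\ |\sigma|<t}\frac{\epsilon(\sigma)}{m(\sigma)}.
\end{equation}
By the Kupka--Smale theorem such vector fields are $C^\infty$--dense, so these
properties determine $N_\gamma(t)$. We call the finitely supported family
$N(t)=(N_\gamma(t))_\gamma$ the \emph{counting function} of $X$, and put
$N(0):=0$ and
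$$
\|N(t)\|:=\sum_{\gamma\in[S^1,M]}|N_\gamma(t)|.
$$

\subsection{Geodesible vector fields}\label{SS:geod}

\begin{definition}[Geodesible vector field]
A vector field $X$ is called \emph{geodesible} if there is a smooth one form
$\alpha$ with $\alpha(X)=1$ and $i_Xd\alpha=0$. We then call $(X,\alpha)$ a
\emph{geodesible pair}.
\end{definition}

For the terminology see \cite{S78}. The flow of a geodesible pair preserves
$\alpha$. Examples are the Reeb vector fields of contact forms and of stable
Hamiltonian structures, Riemannian and Finsler geodesic flows, and suspensions
of diffeomorphisms with constant return time.

\begin{theorem}\label{T:growth}
Suppose $X$ is geodesible. Then $S$ has measure zero, and for all
$1\leq p<\infty$ and $\kappa>0$ there is a constant $C$ such that
$$
\Bigl(\int_0^T\|N(t)\|^p\,dt\Bigr)^{1/p}\leq Ce^{(h+\kappa)T}
\qquad\text{for all $T\geq1$.}
$$
The estimate holds, with the same $C$ and $h$, for all geodesible pairs in a
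$C^\infty$--neighborhood of $(X,\alpha)$.
\end{theorem}

\subsection{The zeta function}\label{SS:zeta}

Let $\rho$ be a finite dimensional unitary representation of $\pi_1(M)$. Put
$N_\rho(t):=\sum_\gamma N_\gamma(t)\tr\rho(\gamma)$ and
\begin{equation}\label{E:laplace}
L_\rho(z):=z\int_0^\infty e^{-zt}N_\rho(t)\,dt,
\qquad
\zeta_\rho(z):=e^{L_\rho(z)}.
\end{equation}

\begin{theorem}\label{T:zeta}
Suppose $(X,\alpha)$ is a geodesible pair.
\begin{enumerate}
\item\label{I:conv}
The integral \eqref{E:laplace} converges absolutely for $\Re z>h$. Hence
$\zeta_\rho$ is holomorphic and has no zeros on this half plane.
\item\label{I:sum}
If all closed trajectories are non-degenerate, there is a set $E\subseteq\R$ of
finite measure, depending only on $X$, such that for $\Re z>h$
$$
\zeta_\rho(z)=\lim_{T\to\infty,\ T\notin E}\
\exp\sum_{|\sigma|<T}\frac{\epsilon(\sigma)}{m(\sigma)}\tr\rho(\sigma)\,e^{-z|\sigma|}.
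$$
\item\label{I:lind}
For all $a>h$ and $\kappa>0$ we have $L_\rho(z)=O(|z|^\kappa)$ on
$\Re z\geq a$.
\item\label{I:cont}
Suppose geodesible pairs $(X_j,\alpha_j)$ converge to $(X,\alpha)$ in the
$C^\infty$--topology. Then on every compact subset of $\Re z>h$ their integrals
\eqref{E:laplace} converge absolutely for large $j$, and their zeta functions
tend uniformly to $\zeta_\rho$.
\end{enumerate}
\end{theorem}

By \eqref{I:sum}, for trivial $\rho$ we recover \eqref{E:formal} at every point
of the half plane where that series converges. By \eqref{I:cont}, the zeta
function of a degenerate contact form is the limit of the zeta functions of its
non-degenerate perturbations.

\subsection{Two estimates}\label{SS:two}

Fix an embedding $M\subseteq\R^d$ with image of diameter at most $1$, and put
$$
\Delta(t):=\min_{x\in M}|\Psi_t(x)-x|.
$$
Thus $t>0$ belongs to $S$ iff $\Delta(t)=0$. Both theorems will be derived from
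the next two propositions. The first one concerns arbitrary vector fields and
will be proved in section~\ref{S:var}.

\begin{proposition}\label{P:var}
For every vector field $X$ and every $\kappa>0$ there is a constant $C$ with the
following property. If $T\geq1$, $0=t_0<t_1<\dots<t_q\leq T$, and
$\Delta(t_i)\geq\theta>0$ for all $i\geq1$, then
$$
\sum_{i=1}^q\|N(t_i)-N(t_{i-1})\|\leq Ce^{(h+\kappa)T}\theta^{-\kappa}.
$$
This holds, with the same $C$ and $h$, for all vector fields in a
$C^\infty$--neighborhood of $X$.
\end{proposition}

The one form $\alpha$ enters only through the second, to be proved in
section~\ref{SS:sard}.

\begin{proposition}\label{P:sard}
For every geodesible pair there is a constant $c>0$ such that, for $T\geq1$ and
$0<\theta\leq1$, the set $\{t\in[0,T]\mid\Delta(t)\leq\theta\}$ has measure at
most $e^{cT}\theta^{1/2}$. The same $c$ serves for all geodesible pairs in a
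$C^\infty$--neighborhood.
\end{proposition}

\subsection{Sharpness}\label{SS:sharp}

For the geodesic flow of a closed oriented hyperbolic surface,
\eqref{E:formal} is the product of $1-e^{-z|\sigma|}$ over the primitive closed
trajectories, which tends to zero as $z$ decreases to $h=1$. So $h$ cannot be
replaced by a smaller number. In appendix~\ref{A:sharp} we show that
geodesibility cannot be dropped from Theorem~\ref{T:growth}, and that $p=\infty$
is not allowed. Write $N_1:=\sum_\gamma N_\gamma$.

\begin{theorem}\label{T:sharp}
Let $F:\R\to\R$ be any function.
\begin{enumerate}
\item\label{I:gen}
On the three torus there is a vector field for which $S$ is discrete and
$\int_0^T|N_1(t)|\,dt\geq F(T)$ for arbitrarily large $T$.
\item\label{I:reeb}
On the three torus there is a Reeb vector field for which
$\sup_{[0,T]\setminus S}|N_1|\geq F(T)$ for arbitrarily large $T$.
\end{enumerate}
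\end{theorem}

\subsection{Relation with barcodes and with Nielsen theory}

The results closest to Theorem~\ref{T:growth} which we know of concern barcode
entropy. They are due to \c Cineli--Ginzburg--G\"urel \cite{CGG} for Hamiltonian
diffeomorphisms, to Ginzburg--G\"urel--Mazzucchelli \cite{GGM} for geodesic
flows, and to Fender--Lee--Seo \cite{FLS} for boundaries of Liouville domains.
There the topological entropy bounds the growth rate of the number of bars
longer than a fixed constant. This does not control an Euler characteristic like
$N(t)$, to which arbitrarily short bars contribute. Our estimates cover all
scales and need neither a filling nor Floer theory.

We use Yomdin's reparametrizations \cite{Y87, G87}. Proposition~\ref{P:sard} is
a dynamical version of his quantitative Sard theorem \cite{Y83}. Related
techniques have been applied to periodic points on surfaces in \cite{B20}, and
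to barcodes of functions in \cite{BPPPSS}. The main obstacle in our situation is
that a closed trajectory has no preferred base point and may cover a shorter
one. We deal with this by a formula which expresses the Fuller index as an
expectation, see Proposition~\ref{P:kick}. It is a random variant of the
multivalued perturbations of \cite{FO99, CMS03}.

For the suspension of a smooth diffeomorphism $f$, the number
$j\|N(j+\frac12)-N(j-\frac12)\|$ is the sum of the absolute values of the
indices of the $j$--orbit classes of $f$. Its growth rate is Jiang's asymptotic
absolute Lefschetz number $L^\infty(f)$, see \cite{J96}. In this special case
Theorem~\ref{T:growth} says that $\log L^\infty(f)\leq h(f)$. The corresponding
inequality for the number of essential classes is due to Ivanov \cite{I82}.

\section{Almost closed trajectories}\label{S:almost}

\subsection{Yomdin's lemma}

We quote the following result from \cite{Y87} and \cite[section~3]{G87}. A
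detailed proof of the underlying algebraic lemma is given in \cite{B08}.

\begin{lemma}[Yomdin, Gromov]\label{L:yomdin}
For all $k,d,r\geq1$ there is a constant $C$ with the following property. Let
$g:[0,1]^k\to\R^d$ be a $C^r$--map whose derivatives of order $r$ are bounded by
$K\geq1$. Then $g^{-1}([-1,1]^d)$ is covered by the images of at most $CK^{k/r}$
maps $\psi:[0,1]^k\to[0,1]^k$ of class $C^r$, such that $g\circ\psi$ takes
values in $[-2,2]^d$, and the derivatives of orders $1,\dots,r$ of $\psi$ and of
$g\circ\psi$ are bounded by $1$.
\end{lemma}

\subsection{Proof of Proposition~\ref{P:sard}}\label{SS:sard}

Extend $\alpha$ to a compactly supported one form on $\R^d$. On $M\times\R$
consider the maps $\pi(x,t):=x$, $\Phi(x,t):=\Psi_t(x)$ and $G:=\Phi-\pi$. Since
$\Psi_t^*\alpha=\alpha$ and $\alpha(X)=1$,
\begin{equation}\label{E:dt}
dt=\Phi^*\alpha-\pi^*\alpha=(\alpha_\Phi-\alpha_\pi)\circ D\pi+\alpha_\Phi\circ DG.
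\end{equation}
Cover $M\times[0,T]$ by $O(T)$ cubes, each the product of one of finitely many
fixed coordinate cubes of $M$ and a unit interval. Put $r:=2(n+1)$. On these
cubes the derivatives of $G$ of order $r$ are bounded by $e^{c_0T}$, for some
constant $c_0$.

Apply Lemma~\ref{L:yomdin} to $G/\theta$ on each cube. We find that
$\{|G|\leq\theta\}$ is covered by the images of $O(Te^{c_0T/2}\theta^{-1/2})$
maps $\psi$ for which $D\psi=O(1)$, while $G\circ\psi$ and $D(G\circ\psi)$ are
$O(\theta)$. Then \eqref{E:dt} gives $\psi^*dt=O(\theta)$, so the values of
$t\circ\psi$ fill an interval of length $O(\theta)$. These intervals cover the
set in question, and their total length is $O(Te^{c_0T/2}\theta^{1/2})$. All
constants depend only on bounds for finitely many derivatives of $X$ and
$\alpha$. This proves Proposition~\ref{P:sard}.

\subsection{An averaged count of fixed points}

\begin{lemma}\label{L:count}
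Given $k\geq1$, $\Lambda\geq1$ and $\kappa>0$, there is an integer $r$ such that
for all $B,\delta_0>0$ there are constants $\delta,C>0$ with the following
property. Let $F_1,\dots,F_l$ be smooth maps from the ball
$\{|x|\leq\delta_0\}\subseteq\R^k$ to $\R^k$, with $|DF_j|\leq\Lambda$ and with
derivatives of orders $2,\dots,r$ bounded by $B$. Put
$$
U:=\{x\mid\ |F_j\circ\dots\circ F_1(x)|\leq\delta\text{ for }0\leq j\leq l\},
\qquad
G(x):=x-F_l\circ\dots\circ F_1(x).
$$
Then for every ball $V\subseteq\R^k$ of radius $\eta\leq1$,
$$
\int_V\#\bigl(U\cap G^{-1}(v)\bigr)\,dv\leq Ce^{\kappa l}\eta^{k-\kappa}.
$$
\end{lemma}

\begin{proof}
We may assume $U\neq\emptyset$. Choose $r\geq2$ with
$\Lambda^{k/r}\leq e^{\kappa/2}$ and $k^2/r\leq\kappa$. Group the $F_j$ into
consecutive blocks of $\nu$ maps, the last block possibly being shorter. The
integer $\nu$ will be fixed in a moment. Let $H_i$ be the composition of the
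$i$--th block, written in the coordinate $u=x/\delta$. For $\delta\leq1$ small
in terms of $\nu$, $r$, $\Lambda$, $B$ and $\delta_0$, each $H_i$ is defined on
$[-2,2]^k$, because $U\neq\emptyset$. Its derivatives of orders $1,\dots,r$ are
then bounded by $\Lambda^\nu$, because rescaling multiplies those of order $s$
by $\delta^{s-1}$.

Call a map $(a,b):[0,1]^k\to[-2,2]^k\times[-2,2]^k$ a piece if its derivatives
of orders $1,\dots,r$ are bounded by $1$. Put
$$
\Gamma_i:=\{(u,H_i\circ\dots\circ H_1(u))\mid\delta u\in U\}\subseteq[-1,1]^{2k}.
$$
The set $\Gamma_0$ is covered by $2^k$ pieces. Given a cover of $\Gamma_i$ by
pieces $(a,b)$, apply Lemma~\ref{L:yomdin} to each map $(a,H_{i+1}\circ b)$.
This gives a cover of $\Gamma_{i+1}$ and multiplies the number of pieces by at
most $C_1\Lambda^{\nu k/r}$, where $C_1$ depends only on $k$ and $r$. Fix $\nu$
so that $C_1\leq e^{\kappa\nu/2}$. Then the last $\Gamma_i$ is covered by
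$O(e^{\kappa l})$ pieces. It remains to show, for each piece and
$g:=\delta(a-b)$, that
$$
\int_V\#g^{-1}(v)\,dv=O(\eta^{k-\kappa}).
$$

Divide $[0,1]^k$ into $O(\eta^{-k^2/r})$ cubes of side at most $\eta^{k/r}$, and
rescale each to unit size. On such a cube $g$ differs from its Taylor polynomial
$Q$ of degree $r-1$ by $O(\eta^k)$ in the $C^1$--norm. By the area formula, the
cube contributes
$$
\int_{g^{-1}(V)}|\det Dg|\leq\int_{Q^{-1}(V')}|\det DQ|+O(\eta^k),
$$
where $V'$ is a ball of radius $O(\eta)$. By B\'ezout's theorem a regular value
of $Q$ has at most $r^k$ preimages. Using the area formula once more, we see
that the right hand side is $O(\eta^k)$. Summing over the cubes finishes the
proof.
\end{proof}

\section{The Fuller index as an expectation}\label{S:kick}

We are going to displace a trajectory by an independent random vector each time
it crosses a fixed transversal. Independence separates the sheets of a multiple
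cover. Since all displacements have the same law, no base point is preferred.

\subsection{Kicked loops}\label{SS:loops}

Put $k:=n-1$. Choose finitely many disjoint embedded closed $k$--discs,
transverse to $X$, whose interiors meet every trajectory. To obtain them, start
with the central discs of a finite cover by flow boxes. Then replace these, one
after the other, by finitely many small discs, moved slightly along the flow so
as to be disjoint from each other and from those already chosen.

Let $\Sigma$ be the union of the discs. Identify each with the ball of radius
$6$ in $\R^k$, and let $\Sigma_a$ be the union of the concentric closed balls of
radius $a$. By compactness we can arrange that every trajectory segment of some
fixed length $\tau_1$ meets the interior of $\Sigma_1$. Successive visits to
$\Sigma$ are at least some time $\tau_0>0$ apart. Choose smooth functions
$\beta,\chi:\Sigma\to[0,1]$ such that $\beta$ is positive on $\Sigma_1$ and
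supported in $\Sigma_2$, while $\chi$ equals $1$ near $\Sigma_3$ and is
supported in the interior of $\Sigma_4$. For small $v\in\R^k$ we have a
diffeomorphism
$$
J_v:\Sigma\to\Sigma,\qquad J_v(x):=x+\chi(x)v.
$$

\begin{definition}[Kicked loop]
An \emph{$\eta$--kicked loop} of length $\tau>0$ is a right continuous
$\tau$--periodic map $y:\R\to M$ which follows the flow of $X$, except that on
arriving at a point $x\in\Sigma$ it jumps to $J_v(x)$. Here $|v|\leq\eta$, and
$v$ may differ from one visit to the next. The length is part of the data. The
loop is called \emph{based} if $y(0)$ lies in the interior of $\Sigma_3$.
\end{definition}

We always assume $\eta\leq\eta_0$, where $\eta_0\leq1$ is so small that $\chi=1$
on the $2\eta_0$--neighborhood of $\Sigma_3$ and every kicked loop meets
$\{\beta>0\}$. All these choices remain valid on a $C^1$--neighborhood of $X$.
Bridging the jumps by segments in $\Sigma$, we assign a free homotopy class to
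every kicked loop.

Let $y$ be a based kicked loop which visits $\Sigma_4$ at the times
$0=s_0<s_1<\dots<s_l=\tau$. Take small neighborhoods $U_j\subseteq\Sigma$ of
$y(s_j)$ with $U_l=U_0$, and let $P_j:U_{j-1}\to\Sigma$ be the Poincar\'e map
along $y|_{[s_{j-1},s_j)}$. A \emph{chart at $y$} is the set of all tuples
$(x_0,\dots,x_{l-1})$ with $x_j\in U_j$ such that, setting $x_l:=x_0$,
$$
x_j=J_{v_j}P_j(x_{j-1})\quad\text{for some $|v_j|\leq\eta$},\qquad1\leq j\leq l.
$$
If the $U_j$ are small, each tuple determines a based kicked loop which has no
other visits to $\Sigma_4$. For given $v=(v_1,\dots,v_l)$ these loops correspond
to the fixed points of
$$
R_v:=J_{v_l}P_l\cdots J_{v_1}P_1.
$$
Note that near such a fixed point the last factor $J_{v_l}$ is the translation by
$v_l$.

If $y'$ lies in a chart at $y$, then a chart at $y'$ arises by shrinking the
$U_j$ and omitting the visits of $y'$ outside $\Sigma_4$. At an omitted visit
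$J_v$ is locally the identity, so $x_j$ is a smooth function of $x_{j-1}$ and
$v_j$ has no effect. The charts therefore define a locally compact Hausdorff
topology on the set of based kicked loops. We call a function or a one form on
this space smooth if it is locally smooth in the variables $x_j$. Smooth
partitions of unity exist near every compact set. The homotopy class is locally
constant. The length is smooth, and so is the weight
$$
w(y):=\frac{\beta(x_0)}{\beta(x_0)+\dots+\beta(x_{l-1})}\in[0,1].
$$

The loops with $y(0)\in\Sigma_2$ and $\tau\leq T$ form a compact set. Indeed,
every sequence of such loops has a subsequence along which the number of visits
to $\Sigma_4$ is constant and their times, positions and kicks converge. The
limit is a kicked loop, possibly with further visits to $\partial\Sigma_4$, and
the subsequence converges in a chart at this loop.

\subsection{The expected number of loops}

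Let $\xi=(\xi_1,\xi_2,\dots)$ be independent random vectors, uniformly
distributed in the unit ball of $\R^k$. For $0<\lambda\leq\eta$ and a continuous
function $\varphi$ with compact support in a chart, put
\begin{equation}\label{E:Z}
Z_\lambda(\varphi):=\E\sum_{x=R_{\lambda\xi}(x)}
\sign\det\bigl(\id-DR_{\lambda\xi}(x)\bigr)\,\varphi,
\end{equation}
where $\varphi$ is evaluated on the loop given by $x$ and $\lambda\xi$. Since
$\xi_l$ acts by translation, Sard's theorem shows that almost surely all fixed
points are non-degenerate, and the area formula shows that the expectation
converges absolutely. Omitting a visit merely discards a variable $\xi_j$ which
has no effect, so \eqref{E:Z} does not depend on the chart. By partitions of
unity we obtain a signed Radon measure $Z_\lambda$ on the space of based kicked
loops. Leaving out the signs, we obtain a positive measure $Z_\lambda^+$ which
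dominates it.

\begin{proposition}\label{P:kick}
Suppose all closed trajectories of $X$ are non-degenerate. Let $0\leq t<t'$, and
suppose no $\eta$--kicked loop has length $t$ or $t'$. Let $\LL$ be the space of
based $\eta$--kicked loops in the class $\gamma$ with length between $t$ and
$t'$. Then
$$
N_\gamma(t')-N_\gamma(t)=\int_\LL w\,dZ_\eta.
$$
\end{proposition}

\begin{proof}
By assumption $\LL$ is open and closed in the space of all based kicked loops.
We regard $w$ as a function on $\LL$, where it has compact support.

As $\lambda\to0$, the loops which contribute to $Z_\lambda(w)$ approach closed
trajectories with a base point in $\Sigma_2$. By the implicit function theorem
there is, for small $\lambda$ and every $\xi$, exactly one fixed point near each
of these, and it has the same sign. The weights of the different base points on
a closed trajectory $\sigma$ add up to $1/m(\sigma)$, because each base point is
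visited $m(\sigma)$ times. In view of \eqref{E:fuller},
$$
\lim_{\lambda\to0}Z_\lambda(w)=N_\gamma(t')-N_\gamma(t).
$$
It thus suffices to show that $Z_{\lambda_0}(w)=Z_\eta(w)$ for
$0<\lambda_0<\eta$.

In a chart, let $C_\xi$ be the zero set of the map
$(x,\lambda)\mapsto x-R_{\lambda\xi}(x)$, where $\lambda_0\leq\lambda\leq\eta$.
The zero set in all the variables $(x,\lambda,\xi)$ is cut out transversally,
since the equation can be solved for $\xi_l$. Hence, for almost every $\xi$, the
set $C_\xi$ is a transversally cut out curve whose boundary lies over
$\{\lambda_0,\eta\}$. Orient it as a zero set, with the convention that $\lambda$
increases where $\det(\id-DR_{\lambda\xi})>0$. For a smooth one form $\omega$
with compact support in the chart, put
$$
\langle\omega\rangle:=\E\int_{C_\xi}\omega.
$$
This converges absolutely, by the coarea formula for the projection
$(x,\lambda,\xi)\mapsto\xi$. As before it is independent of the chart, and it
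extends to all smooth compactly supported one forms on $\LL$. A partition of
unity and Stokes' theorem on the curves $C_\xi$ give
\begin{equation}\label{E:stokes}
Z_\eta(w)-Z_{\lambda_0}(w)=\langle dw\rangle.
\end{equation}

To see that this vanishes we move the base point. Let $\LL'$ be the space of
pairs $(y,s)$, where $y\in\LL$ has length $\tau$, $s\in\R/\tau\Z$, and $y(s)$
lies in the interior of $\Sigma_3$. The projection $\LL'\to\LL$ is a local
homeomorphism with finite fibers. We define $\langle\cdot\rangle$ for compactly
supported one forms on $\LL'$ by summing over the fibers.

We claim that the involution $\iota(y,s):=(y(s+\cdot),-s)$ of $\LL'$ preserves
$\langle\cdot\rangle$. This can be checked in charts at $y$ and $y(s+\cdot)$. If
$s=s_j$, then $\iota$ permutes $\xi_1,\dots,\xi_l$ cyclically, which preserves
their joint law. It replaces $x$ by
$$
x'=H(x):=J_{\lambda\xi_j}P_j\cdots J_{\lambda\xi_1}P_1(x),
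$$
and $R=R_{\lambda\xi}$ by $R'=HRH^{-1}$. Hence
$$
x'-R'(x')=H(x)-H(R(x))=A(x,\lambda)\,(x-R(x)),
$$
with a smooth matrix $A$ which equals $DH$ along $C_\xi$. The orientations of
source and target both change by $\sign\det DH$. So the oriented curves in the
two charts correspond, and the claim follows.

Define $w_0(y,s):=w(y)$ and $w_1:=w_0\circ\iota$. The form $w_1\,dw_0$ has
compact support in $\LL'$, and by the definition of $w$ the sum of $w_1$ over
each fiber is $1$. Therefore
$$
\langle dw\rangle=\langle w_1\,dw_0\rangle=\langle w_0\,dw_1\rangle
=\langle w\,d1\rangle=0.
$$
Together with \eqref{E:stokes} this proves the proposition.
\end{proof}

\section{Proof of Proposition~\ref{P:var}}\label{S:var}

We work with a vector field $Y$ in a small open $C^\infty$--neighborhood of $X$.
In this section $\Psi$, $\Delta$, $N$ and the kicked loops refer to $Y$, whereas
$h=h(X)$. A sufficiently small perturbation of $Y$ changes none of the $N(t_i)$
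and keeps $\Delta(t_i)\geq\theta/2$. So we may assume that all closed
trajectories of $Y$ are non-degenerate.

\subsection{Choice of constants}

Consider the Poincar\'e maps between consecutive visits of a trajectory to
$\Sigma_5$. The transit times are uniformly bounded. Hence these maps are defined
on balls of a fixed radius $\delta_0$. Their first derivatives, and those of
their compositions with the $J_v$, are bounded by a constant $\Lambda$. By
Gronwall's inequality there is a constant $c_1$ such that every $\eta$--kicked
loop satisfies
\begin{equation}\label{E:gronwall}
|y(s)-\Psi_s(y(0))|\leq\eta e^{c_1T},\qquad0\leq s\leq T+1.
\end{equation}
The constants $\tau_0$, $\Lambda$ and $c_1$ are valid on a fixed
$C^1$--neighborhood of $X$. In particular they do not depend on $\kappa$.

Take $r$ from Lemma~\ref{L:count}. On a suitable neighborhood of $X$ the
derivatives up to order $r$ of the maps just mentioned have a common bound $B$.
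The lemma now provides $\delta$. Let $0<\delta'<\eta_0$ be small compared with
$\delta$, $\tau_0$ and the size of the discs, and put
$$
\eta:=\delta'\theta e^{-c_1T}.
$$
By \eqref{E:gronwall}, an $\eta$--kicked loop of length $t_i$ would give
$\Delta(t_i)<\theta$, so there is none. Apply Proposition~\ref{P:kick} to all
classes $\gamma$ and all intervals $(t_{i-1},t_i)$. The corresponding spaces
$\LL$ are disjoint, and therefore
\begin{equation}\label{E:dominate}
\sum_i\|N(t_i)-N(t_{i-1})\|\leq Z_\eta^+(\mathcal K),
\end{equation}
where $\mathcal K$ is the set of $\eta$--kicked loops with $y(0)\in\Sigma_2$ and
length at most $T$.

\subsection{Counting the kicked loops}

By the definition of entropy there are $T_0\geq1$ and a set of at most
$e^{(h+\kappa)T_0}$ points, such that every trajectory of $X$ stays
$\delta'/4$--close to the trajectory of one of them during $[0,T_0]$. For $Y$
close to $X$ the same holds with $\delta'/2$. Applying this on successive
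intervals of length $T_0$, we divide $M$ into $O(e^{(h+\kappa)T})$ sets, such
that trajectories of $Y$ starting in the same set stay $\delta'$--close during
$[0,T+1]$. Choose a point $z\in\Sigma_2$ in each of these sets which meets
$\Sigma_2$.

Let $y\in\mathcal K$. By \eqref{E:gronwall}, and since $\theta\leq1$, the loop
$y$ stays $2\delta'$--close to the trajectory of one of the points $z$ during
$[0,T+1]$. Let $z=z_0,z_1,z_2,\dots$ be the successive visits of this trajectory
to $\Sigma_5$, and let $P_j$ be the Poincar\'e map from $z_{j-1}$ to $z_j$. As
$\delta'$ is small, transversality shows that $y$ visits $\Sigma$ within
$O(\delta')$ of each $z_j$, both in space and in time, and that all its visits
to $\Sigma_4$ are among these. The loop closes up at the visit near $z_l$, for
some $1\leq l\leq(T+1)/\tau_0$. Thus $y(0)$ is a fixed point of
\begin{equation}\label{E:return}
J_{v_l}P_l\cdots J_{v_1}P_1,
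\end{equation}
and all intermediate points, before and after the kicks, lie within distance
$\delta$ of the corresponding $z_j$.

Visits outside $\Sigma_4$ do not affect the definition of $Z_\eta^+$. So
$Z_\eta^+(\mathcal K)$ is at most the sum, over all $z$ and $l$, of the expected
number of such fixed points of \eqref{E:return} in $\Sigma_2$, with $v=\eta\xi$.

Fix $z$, $l$ and $v_1,\dots,v_{l-1}$. Translate the coordinates so that each
$z_j$ becomes the origin, and put $F_j:=J_{v_j}P_j$ for $j<l$ and $F_l:=P_l$.
The last kick is a translation. In the notation of Lemma~\ref{L:count}, the
fixed points in question therefore lie in $U$ and solve
$$
G(x)=v_l+z_l-z_0.
$$
As $v_l$ is uniformly distributed in a ball of radius $\eta$, the lemma bounds
their expected number by $O(e^{\kappa l}\eta^{-\kappa})$, uniformly in
$v_1,\dots,v_{l-1}$. Summing over $z$ and $l$ we obtain
$$
Z_\eta^+(\mathcal K)
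=O\bigl(e^{(h+\kappa)T}\cdot Te^{\kappa T/\tau_0}\cdot e^{\kappa c_1T}\theta^{-\kappa}\bigr).
$$
Here $\kappa$ is arbitrary, and $\tau_0$ and $c_1$ do not depend on it. In view
of \eqref{E:dominate} this proves Proposition~\ref{P:var}.

\section{Proof of Theorems~\ref{T:growth} and \ref{T:zeta}}\label{S:final}

\subsection{Proof of Theorem~\ref{T:growth}}

Letting $\theta\to0$ in Proposition~\ref{P:sard} shows that $S$ has measure zero.
Suppose $p\kappa\leq1/4$. For positive $t\leq T$ outside $S$,
Proposition~\ref{P:var} with $q=1$ gives
$$
\|N(t)\|\leq Ce^{(h+\kappa)T}\Delta(t)^{-\kappa}.
$$
Put $\theta_0:=e^{-2cT}$. By Proposition~\ref{P:sard}, the set of $t\in[0,T]$
with $\Delta(t)\leq2^{-j}\theta_0$ has measure at most $2^{-j/2}$. Hence
$$
\int_0^T\Delta(t)^{-p\kappa}\,dt
\leq\theta_0^{-p\kappa}\Bigl(T+\sum_{j\geq0}2^{(j+1)/4}\,2^{-j/2}\Bigr)
=O\bigl(Te^{2cp\kappa T}\bigr).
$$
Since $c$ does not depend on $\kappa$, the estimate in Theorem~\ref{T:growth}
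follows. It is locally uniform because both propositions are.

\subsection{Proof of Theorem~\ref{T:zeta}}

We have $|N_\rho|\leq\dim\rho\cdot\|N\|$. So \eqref{I:conv} follows from
Theorem~\ref{T:growth} with $p=1$.

For \eqref{I:sum}, let $E_j$ be the set of $t$ with $\|N(t)\|>e^{(h+1/j)t}$. By
Theorem~\ref{T:growth} and Chebyshev's inequality, the measure of
$E_j\cap[T,T+1]$ decays exponentially in $T$. Choose $T_j$ so that
$E_j\cap[T_j,\infty)$ has measure at most $2^{-j}$, and let $E$ be the union of
these sets and $S$. For $T\notin S$, partial summation and \eqref{E:fuller} give
$$
\sum_{|\sigma|<T}\frac{\epsilon(\sigma)}{m(\sigma)}\tr\rho(\sigma)\,e^{-z|\sigma|}
=e^{-zT}N_\rho(T)+z\int_0^Te^{-zt}N_\rho(t)\,dt.
$$
If $\Re z>h$, the first term on the right tends to zero as $T\to\infty$ outside
$E$.

For \eqref{I:lind} we may assume $|z|\geq1$. Let $\varphi_j$ be the integer
translates of a smooth function, supported in $[j-1,j+1]$ and forming a partition
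of unity. Then
$$
L_\rho(z)=-\sum_{j\geq0}\int_0^{j+1}\bigl(\varphi_j(t)e^{-zt}\bigr)'N_\rho(t)\,dt.
$$
Fix $j$, and put $T:=j+1$ and $\theta:=|z|^{-4}e^{-2cT}$. By
Proposition~\ref{P:sard} the set $A:=\{t\in[0,T]\mid\Delta(t)<\theta\}$ has
measure at most $|z|^{-2}$. Let $\tilde N(t)$ be the value of $N_\rho$ at the
last point of $[0,t]\setminus A$, and zero if there is no such point. By
Proposition~\ref{P:var}, the total variation of $\tilde N$ is $O(V)$, where
$V:=e^{(h+\kappa)T}\theta^{-\kappa}$. So the $j$--th integral, with $\tilde N$ in
place of $N_\rho$, is $O(e^{-aj}V)$. The two functions differ only on $A$. By the
Cauchy--Schwarz inequality and Theorem~\ref{T:growth} with $p=2$,
$$
\int_A|N_\rho-\tilde N|\,dt=O(V/|z|).
$$
Hence the error made in this replacement is $O(e^{-aj}V)$ as well. If
$(1+2c)\kappa<a-h$, summation over $j$ gives $L_\rho(z)=O(|z|^{4\kappa})$, which
proves \eqref{I:lind}.

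Finally, let $N^j$ be the counting function of $X_j$. For every $t\notin S(X)$ we
have $N^j(t)=N(t)$ once $j$ is large. By the last assertion of
Theorem~\ref{T:growth}, the functions $N^j_\rho$ are bounded in $L^2[0,T]$, so
they converge to $N_\rho$ in $L^1[0,T]$ for every $T$. The same assertion shows
that, for large $j$, the tails of the integrals \eqref{E:laplace} are uniformly
small on compact subsets of $\Re z>h$. This proves \eqref{I:cont}.

\appendix

\section{Proof of Theorem~\ref{T:sharp}}\label{A:sharp}

Let $(x_1,x_2,x_3)$ be coordinates on $(\R/\Z)^3$. Choose disjoint intervals
$I_j\subseteq\R/\Z$ converging to $0$, and a smooth function $a$ with $a(0)=0$
and $a=1/q_j$ on $I_j$. This is possible if the integers $q_j$ grow fast enough,
and we also require $q_{j+1}>4q_j$. We modify a flow in a sequence of disjoint
tubes, making the $j$--th modification smaller than $2^{-j}$ in the $C^j$--norm,
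so that the result is smooth.

Below, $D\subseteq\mathbb C$ is a disc centered at $0$. Recall that the gradient
of $\Re(u^{K+1})$ has index $-K$ at $u=0$. Recall also that if a planar vector
field has no non-constant closed trajectory of length at most $t$, then an
isolated zero has the same index as the corresponding fixed point of the time $t$
map.

\begin{proof}[Proof of \eqref{I:gen}]
Start with $X=\partial_1+a(x_3)\partial_2$, all of whose lengths are integers.
Over $I_j$ choose a tube $D\times\R/q_j\Z$ with coordinates $(u,s)$ in which
$X=\partial_s$. In this tube replace $X$ by
$$
(1+c_jb(u))\,\partial_s+\varepsilon_j\grad\phi_j(u).
$$
Here $b\geq0$ and $\phi_j$ have compact support in $D$, $b(0)=1$, and
$\phi_j=\Re(u^{K_j+1})$ near the support of $b$.

Closed trajectories in the tube lie over critical points of $\phi_j$. The
primitive one over $u=0$ has length $t_j:=q_j/(1+c_j)$ and Fuller index $-K_j$.
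Over the other critical points $b$ vanishes, so the lengths there are integers.
Choose the small numbers $c_j>0$ so that $t_j$ is neither an integer nor a
multiple of another $t_i$. Then $S$ lies in the discrete set
$\Z\cup\bigcup_jt_j\Z$, which does not depend on the $K_j$ or the
$\varepsilon_j$.

Let $d_j>0$ be the distance from $t_j$ to the rest of this set. The function
$N_1$ jumps by $-K_j$ at $t_j$ and is constant on the two adjacent intervals of
length $d_j$. Hence $\int_0^{2q_j}|N_1|\,dt\geq K_jd_j$. Choose $K_j\geq1$ with
$K_jd_j\geq F(2q_j)$, and then choose $\varepsilon_j>0$ sufficiently small.
\end{proof}

\begin{proof}[Proof of \eqref{I:reeb}]
A form $f(x_3)\,dx_1+g(x_3)\,dx_2$ is a contact form iff $fg'-gf'\neq0$. Choose
one for which $g=x_3$ and $f=1-\int_0^{x_3}a$ near $x_3=0$. There the Reeb vector
field is $(\partial_1+a\partial_2)/(f+x_3a)$, and the denominator is constant on
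$I_j$. For large $j$ we thus find tubes $D\times\R/q_j'\Z$, with $q_j'/q_j\to1$,
on which the contact form reads $ds+\mu$. Here $\mu$ is a one form on $D$ and
$d\mu$ is an area form.

On the $j$--th tube replace the contact form by
$(1+\varepsilon_j\phi_j)\,ds+\mu$. We take $\phi_j$ compactly supported in $D$,
equal to $1+\Re(u^{K_j+1})$ near $0$, and such that no other critical point has
its value in some neighborhood of $1$. The last condition is achieved by a
generic perturbation away from $0$. The new Reeb vector field is proportional to
the sum of $\partial_s$ and the Hamiltonian vector field of
$\varepsilon_j\phi_j$.

For small $\varepsilon_j>0$ the closed trajectories in the tube of length less
than $3q_j'/2$ correspond to the critical points $u$ of $\phi_j$, and have length
$q_j'(1+\varepsilon_j\phi_j(u))$. The one over $u=0$ has Fuller index $-K_j$. By
Proposition~\ref{P:sard}, the lengths of the contact form constructed in the
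previous step form a closed set of measure zero. Choose $\varepsilon_j$ so that
$t_j:=q_j'(1+\varepsilon_j)$ avoids this set. Later steps affect only longer
trajectories. So $t_j$ is an isolated point of $S$ at which $N_1$ jumps by
$-K_j$, and it suffices to take $K_j\geq2F(2q_j)$.
\end{proof}

\end{document}
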